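\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\len}{\operatorname{len}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\pre}{\operatorname{pred}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\kne}{\textsc{$k$-Player Network Equilibrium}}
\newcommand{\eopl}{\textsc{End of Potential Line}}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.95\textwidth}
\colorbox{gray!17}{#1}\par\smallskip
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & #2\\ \textbf{Task:} & #3
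\end{tabularx}\end{minipage}\end{center}}

\title{Mixed Nash Equilibria in Network Congestion Games\\ with Two Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Panageas, and Yan recently proved that finding a mixed Nash equilibrium of a network congestion game is CLS-complete when the number of players is part of the input. We show that the problem is CLS-complete for every constant number $k\ge 2$ of players. It remains so if two players travel between the same two vertices in opposite directions. The hardness results of Ackermann and Skopalik and of Dumrauf and Monien for a constant number of players apply only to pure equilibria, and they confine each player to a prescribed subnetwork. Our result needs neither restriction. The proof uses switches, as Bentert et al.\ [SODA~'26] do for directed disjoint paths with congestion, and analyses them for probability distributions on paths.
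\end{abstract}

\section{Introduction}

A \emph{network congestion game} consists of a digraph $G$, pairs $(s_1,t_1),\dots,(s_k,t_k)$ of vertices, and a non-decreasing \emph{latency function} $\ell_e$ for every edge $e$. Player $i$ chooses a directed path from $s_i$ to $t_i$. For each of its edges $e$ she pays $\ell_e(j)$, where $j$ is the number of players using $e$. The players may draw their paths at random, independently of each other. Their distributions form a \emph{(mixed) Nash equilibrium} if nobody can lower her expected cost by changing her own distribution. The equilibrium is \emph{pure} if no randomness is used. Rosenthal~\cite{Ros73} showed that a pure equilibrium always exists.

Fabrikant, Papadimitriou, and Talwar~\cite{FPT04} found a polynomial-time algorithm for the case that all players have the same source and the same sink. They also proved that computing a pure equilibrium is PLS-complete in general, and this was later extended to linear latencies~\cite{ARV08}. These lower bounds leave open whether \emph{some} equilibrium is easy to find. Indeed, the search for a mixed equilibrium lies in the class CLS~\cite{DP11}, which equals $\mathrm{PPAD}\cap\mathrm{PLS}$~\cite{FGHS23}, so it is not expected to be PLS-hard. Babichenko and Rubinstein~\cite{BR21} proved it CLS-complete for congestion games whose strategies are listed explicitly. Very recently, Anagnostides, Panageas, and Yan~\cite{APY26} proved CLS-completeness for network congestion games, even with linear latencies.

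In all these results the number of players is part of the input. For explicitly listed strategies this is unavoidable, since for constant $k$ one can try all strategy profiles. In a network, however, even one player has exponentially many strategies. The study of a constant number of players was begun by Ackermann and Skopalik~\cite{AS08}. They considered \emph{restricted} games, where each player may use only a prescribed subset of the edges, and proved that finding a pure equilibrium is PLS-complete for three players. Dumrauf and Monien~\cite{DM12} lowered this number to two. Both papers leave the standard model open, in which every player may use every edge, and neither gives a lower bound for mixed equilibria.

We determine the complexity of mixed equilibria in the standard model for every constant number of players. The search problem is defined formally in Section~\ref{sec:prelims}.

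\begin{theorem}\label{thm:main}
\kne{} is CLS-complete for every constant $k\ge2$. For $k=2$ this holds even if $s_1=t_2$ and $s_2=t_1$.
\end{theorem}

The hardness holds for approximate equilibria, and hence also for exact and for pure ones. The case $k=1$ is a shortest path problem. By~\cite{FPT04}, two players who travel between the same two vertices in the \emph{same} direction are also easy to handle. Our latency functions are steep, so Theorem~\ref{thm:main} does not subsume the result of~\cite{APY26} on linear latencies.

\paragraph{Proof overview.}
We call the players Red and Blue. The red path stores bit vectors in two \emph{registers}: for each bit it takes one of two parallel \emph{sides}. The blue path reads the bits by passing through the unused sides, many times and in an arbitrary order. The first difficulty is that the edges intended for one player are shortcuts for the other.

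The same difficulty arises for directed disjoint paths, where Fortune, Hopcroft, and Wyllie~\cite{FHW80} overcame it with their switch gadget. Bentert, Cavallaro, Heindl, Kawarabayashi, Kreutzer, and Schr\"oder~\cite{BCH26} showed that switches can be made to work when paths may share vertices. Their idea is to let the paths themselves saturate every vertex that a shortcut would need. Tracing one bundle of paths forwards and another backwards, they force a whole bundle to take the same decision in each switch. We obtain a similar effect for the bundle formed by the support of a mixed strategy. We do not use their gadget itself: in our setting, a vertex is saturated when Red visits it so often that Blue cannot afford it. Our switch forces almost all of Red's probability onto one bit vector. As in a reduction of Eilam-Tzoreff~\cite{Eil98}, we also arrange that the intended red paths are much shorter than all other red paths.

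While Blue runs through the switches of one register, Red cannot change it. So Blue prescribes the next vector for the other register, Red enters that register, and Blue moves over to it. Alternating between two copies is a standard device in reductions for local search~\cite{SY91}. In this way the players walk along a line of an \eopl{} instance.

The second difficulty is specific to mixed strategies. Blue has a direct edge to her sink, which guarantees that she never pays for a saturated vertex. Unless it is prevented, she could randomise between this edge and reading a register at any point of any line, and these equilibria would be useless. We therefore give Red one more choice, which Blue senses through her costs. If Blue always reads, then Red's choice drives the walk forwards. If Blue randomises, then it drives the walk backwards. Equilibria thus occur only at the two ends of a line. This is a discrete version of the embeddings of Hub\'a\v{c}ek and Yogev~\cite{HY20} and Fearnley et al.~\cite{FGHS23}, which surround each line by a flow in the opposite direction.

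\paragraph{Open problems.}
Our proof needs edges for which $\ell_e(2)/\ell_e(1)$ is exponentially large. We do not know the complexity for a constant number of players and linear latencies. The switch also relies on edge directions and on crossings, so the proof says nothing about undirected or planar networks.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graph Theory.}
All graphs are directed, and paths do not repeat vertices. A \emph{source} has an outgoing edge but no incoming edge, and a \emph{sink} has an incoming edge but no outgoing edge. We write $[n]=\{1,\dots,n\}$ and use $\oplus$ for addition modulo two.

\paragraph{Games.}
The \emph{support} of a mixed strategy is the set of paths it chooses with positive probability. The cost of a path always means its expected cost against the strategies of the other players. All numbers are written in binary.

\problemdef{\kne}{A digraph $G$, pairs $(s_i,t_i)$ of distinct vertices for $i\in[k]$ such that $s_i$ can reach $t_i$, positive integers $\ell_e(1)\le\dots\le\ell_e(k)$ for every edge $e$, and a rational $\varepsilon>0$.}{Find a mixed strategy for each player, as a list of paths with rational probabilities, such that no player can lower her expected cost by more than $\varepsilon$.}

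For the hardness proof it is convenient to move the congestion to the vertices.

\begin{definition}[Surcharge games]
A \emph{surcharge game} consists of a digraph with two sources $s_R,s_B$ and two sinks $t_R,t_B$, a \emph{length} $\len(e)\in\N$ for every edge, and a \emph{surcharge} in $\N$ for every vertex other than these four terminals. Red chooses an $(s_R,t_R)$-path and Blue an $(s_B,t_B)$-path; we assume that both exist. Each player pays the length of her path plus the surcharges of the vertices that lie on both paths. A pair of mixed strategies is \emph{stable} if every path in a player's support costs less than $1$ more than her cheapest path.
\end{definition}

\begin{lemma}\label{lem:surcharge}
Finding a stable pair in a surcharge game reduces in polynomial time to \textsc{$2$-Player Network Equilibrium} with $s_1=t_2$ and $s_2=t_1$.
\end{lemma}
\begin{proof}
Give every edge $e$ the latencies $\ell_e(1)=\ell_e(2)=\len(e)$. Split every non-terminal vertex into an edge $e$ with $\ell_e(1)=0$ and with $\ell_e(2)$ equal to its surcharge. Identify $s_R$ with $t_B$ and $s_B$ with $t_R$. Since a path neither enters its first vertex nor leaves its last one, the strategies and their costs are unchanged. Let $m$ be the number of edges, and replace every latency $\ell$ by $(m+2)\ell+1$. Let $M$ be the sum of the new values $\ell_e(2)$, and put $\varepsilon=1/(2M)$.

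Consider a solution. For each player, the paths that cost at least $1$ more than her cheapest path have total probability at most $\varepsilon$. Delete them and renormalise. This changes the cost of any path by at most $\varepsilon M=1/2$. So every remaining path costs less than $2$ more than a cheapest one. The added ones contribute between $0$ and $m$ to the cost of a path. In the surcharge game the difference is therefore less than $(2+m)/(m+2)=1$.
\end{proof}

\paragraph{Computational Complexity.}
We refer to~\cite{FGHS23} for total search problems and the class CLS. We use one problem for hardness and one for membership.

\problemdef{\eopl}{Circuits $\suc,\pre\colon\{0,1\}^h\to\{0,1\}^h$ and $\val\colon\{0,1\}^h\to\N$. They define a digraph $D$ with an edge $(u,v)$ whenever $\suc(u)=v$, $\pre(v)=u$, and $\val(u)<\val(v)$. The vertex $0^h$ is a source of $D$ and $\val(0^h)=0$.}{Find a sink of $D$, or a source other than $0^h$.}

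\begin{theorem}[\cite{GHJ24,FGHS23}]\label{thm:eopl}
\eopl{} is CLS-complete.
\end{theorem}

The original definition~\cite{FGMS20} phrases the solutions differently. For a solution $v$ in the above sense, $v$ or $\pre(v)$ is a solution in the original sense, and if $0^h$ is not a source, then $0^h$ is one. The next statement is a special case of the result that the \textsc{KKT} problem lies in CLS.

\begin{theorem}[\cite{FGHS23}]\label{thm:kkt}
The following problem is in CLS. Given a non-empty bounded polytope $X$ described by linear inequalities, a polynomial $\Phi$ of constant degree, and a rational $\delta>0$, find $f\in X$ with $\nabla\Phi(f)\cdot(f'-f)\ge-\delta\|f'-f\|_2$ for all $f'\in X$.
\end{theorem}

\section{Reduction to Locally Checkable Lines}\label{sec:lines}

A path through a network can check a formula, but it cannot evaluate a circuit. In this section we subdivide the edges of $D$ so that each step is described by a formula. We compute and erase one bit at a time, as in reversible computation~\cite{Ben89}. Rubinstein~\cite{Rub16} localises lines in a similar way.

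\begin{definition}[Rules]
Let $\Gamma$ be a digraph with $V(\Gamma)\subseteq\{0,1\}^n$ and let $W\colon V(\Gamma)\to\N$. A \emph{rule} is a tuple $(\psi,\Delta,o,f)$. Here $\psi$ is a CNF formula in $n$ variables that has no empty clause and has a unit clause on the first variable, $\Delta\in\{0,1\}^n$, $o\in\{+,-\}$, and $f$ is an affine function with integer coefficients. The rule \emph{produces} the pair $(x,x\oplus\Delta)$ for every $x$ satisfying $\psi$.

We say that $y$ \emph{follows $x$ in direction $+$} if $(x,y)\in E(\Gamma)$, and \emph{in direction $-$} if $(y,x)\in E(\Gamma)$. A list of rules \emph{describes} $(\Gamma,W)$ if
\begin{enumerate}
\item whenever a rule $(\psi,\Delta,o,f)$ produces $(x,y)$, then $y$ follows $x$ in direction $o$ and $W(x)=f(x)$, and
\item every ordered pair of adjacent vertices is produced by some rule.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lines}
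From an instance of \eopl{} one can compute in polynomial time vectors $x^0,x^1$, an integer $W^*\ge1$, and a list of rules describing a pair $(\Gamma,W)$ with the following properties.
\begin{enumerate}
\item All in-degrees and out-degrees in $\Gamma$ are at most one, and adjacent vertices differ in their first bit.
\item $W$ is at most $W^*$ and increases strictly along every edge.
\item $(x^0,x^1)$ is an edge, the first bit of $x^0$ is $0$, and $W(x)=0$ if and only if $x=x^0$.
\item Every sink of $\Gamma$, and every source other than $x^0$, yields a solution of the instance in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
Add one to $\val(v)$ for all $v\ne0^h$, but keep the original digraph $D$. Then $\val$ still increases along the edges of $D$, and it vanishes only at $0^h$. Build a circuit with gates of fan-in at most two that on input $v$ computes $\suc(v)$, $\pre(v)$, $\val(v)$, $\val(\pre(v))$, and two flags telling whether $v$ has an outgoing and an incoming edge in $D$. The \emph{record} $r(v)\in\{0,1\}^m$ consists of $v$ followed by the values of all gates in topological order. Let $r_i(v)$ be obtained from it by setting all but the first $i$ bits to zero.

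A vertex of $\Gamma$ consists of a \emph{phase} in $\{0,\dots,4m-1\}$, written in binary with the least significant bit first, and two \emph{slots} of $m$ bits. For every edge $(u,v)$ of $D$, the digraph $\Gamma$ contains a path with vertices numbered $\varphi=0,\dots,4m$. Vertex number $\varphi$ has phase $\varphi\bmod 4m$ and slots
\[
\begin{array}{ll@{\qquad}ll}
(r(u),\,r_\varphi(v)) & \text{if } 0\le\varphi\le m, &
(r_{2m-\varphi}(u),\,r(v)) & \text{if } m\le\varphi\le2m,\\[2pt]
(r_{\varphi-2m}(v),\,r(v)) & \text{if } 2m\le\varphi\le3m, &
(r(v),\,r_{4m-\varphi}(v)) & \text{if } 3m\le\varphi\le4m.
\end{array}
\]
The path leads from $(0,r(u),0^m)$ to $(0,r(v),0^m)$. Each inner vertex contains a complete record of $u$ or of $v$, and hence determines the edge $(u,v)$. Thus $\Gamma$ is a subdivision of $D$ without its isolated vertices. Put $W=4m\val(u)+\varphi$ on the inner vertices, and $W(0,r(v),0^m)=4m\val(v)$. Let $x^0,x^1$ be the first two vertices of the path for the edge leaving $0^h$. Let $W^*=4m(2^b+1)$, where $b$ is the number of output bits of the original circuit $\val$. The four properties follow.

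It remains to give the rules. Fix $\varphi<4m$. The step from vertex $\varphi$ to vertex $\varphi+1$ changes the phase and at most one other bit, whose position depends only on $\varphi$. This leaves two candidates for $\Delta$. For each candidate and each sign $o$ we write one rule. Its formula states that $x$ and $x\oplus\Delta$, in the order given by $o$, are the vertices $\varphi$ and $\varphi+1$ for some edge $(u,v)$.

These two vertices contain the same complete record in the same slot: that of $u$ if $\varphi<m$, and that of $v$ otherwise. The formula fixes both phases, checks every gate of the complete record, and checks the flag for the outgoing edge of $u$ or the incoming edge of $v$, respectively. In each of the two vectors, the other slot must be a prefix of prescribed length of the record of $u$ or $v$, padded with zeros. Both $u$ and $v$ appear at known positions of the complete record. So it suffices to compare the input bits of the prefix with these positions, to check its gates, and to check the zeros. Each condition involves at most three bits, which gives a CNF formula of polynomial size. Finally, the value of $\val$ needed for $W(x)$ appears at known positions of the complete record. Hence $W(x)$ is given by an affine function.
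\end{proof}

\section{Constructing the Network}\label{sec:network}

Fix the output of Lemma~\ref{lem:lines}, and let $n$ be the length of the vectors. We construct a surcharge game. A vertex of $\Gamma$ \emph{belongs to register $1$} if its first bit is $0$, and to \emph{register $2$} otherwise. Put
\[
\kappa=80(n+2),\qquad K=\kappa+3,\qquad H=2KW^*.
\]

\paragraph{Types.}
A \emph{type} is a triple $(x,y,d)$, where $x$ and $y$ are adjacent in $\Gamma$ and $d\in\{+,-\}$. We call $x$ its \emph{anchor}, $y$ its \emph{pattern}, and $d$ its \emph{direction}. The type is \emph{inviting} if $y$ follows $x$ in direction $d$, and \emph{evicting} otherwise. With $\iota=0$ for inviting and $\iota=1$ for evicting types, let
\begin{equation}\label{eq:price}
\price(x,y,+)=-KW(x)+\iota-2H,\qquad
\price(x,y,-)=KW(x)+\iota-\kappa-2-H.
\end{equation}

\paragraph{Programs.}
For every rule $(\psi,\Delta,o,f)$ and every direction $d$ we build a layered digraph, called a \emph{track}. We call its vertices \emph{nodes}. The track is inviting if $d=o$ and evicting otherwise. Let $\alpha$ be the register determined by the unit clause of $\psi$ on the first bit. A \emph{test} is a node labelled $(\beta,j,\sigma)$, which stands for ``bit $j$ of register $\beta$ is $\sigma$''. The layers are as follows.
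\begin{itemize}
\item For $j\in[n]$ and $\sigma\in\{0,1\}$, layer $2j-1$ contains a test $(\alpha,j,\sigma)$. Its only out-neighbour is a test $(3-\alpha,j,\sigma\oplus\Delta_j)$ in layer $2j$.
\item Layer $2n+1$ consists of one node, the \emph{sensor} of the track.
\item There is one further layer for every clause of $\psi$. For each literal of the clause it contains a test on register $\alpha$ saying that the literal is true.
\end{itemize}
Apart from the layers $2j-1$ with $j\in[n]$, every layer has all edges to the next one. A \emph{run} is a path from the first to the last layer of a track. Since $f$ is affine, we can give the nodes integer prices such that a run whose layers $1,3,\dots,2n-1$ spell $x$ has total price~\eqref{eq:price}, with $f(x)$ in place of $W(x)$. For this, put the linear terms on these layers and the constant term on the sensor. The \emph{program} $\Pi_\alpha$ is the disjoint union of all tracks with register $\alpha$.

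A run of $\Pi_\alpha$ \emph{agrees} with $x$ if all its tests on register $\alpha$ hold for $x$. Then $x$ satisfies $\psi$, and the tests on the other register spell $y=x\oplus\Delta$. So $(x,y,d)$ is a type, which we call the type of the run. It is inviting exactly if the track is, and its price is the price of the run. Every type is the type of some run.

Let $P$ be the sum of the absolute values of all node prices. Number the nodes of both programs together by $1,\dots,N$, in order of non-decreasing layer. Put
\begin{gather*}
U=P+H+\kappa+2n+3,\qquad T=2^{N+1}U,\qquad L=4T,\qquad C=n(N+2)L,\\
Z=C+2T,\qquad S=Z+T+C=2C+3T,\qquad \Omega=80(S+1).
\end{gather*}
The node $g$ with number $i$ has \emph{time} $\theta(g)=2^iU$. We order the nodes by time. Two distinct times differ by a factor of at least two, and $T\ge2\theta(g)$ for all $g$.

\paragraph{Registers.}
Edges have length zero unless we say otherwise. Every test $g$ is represented by two vertices, its \emph{pin} $p_g$ and its \emph{guard} $q_g$, joined by a \emph{port edge}. This edge is $(p_g,q_g)$ if $g$ tests register~$1$, and $(q_g,p_g)$ if $g$ tests register~$2$. By the \emph{tail} and the \emph{head} of $g$ we mean those of its port edge. A sensor is represented by a single vertex, which is its pin, tail, and head.

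Register~$1$ has \emph{junctions} $a_0,\dots,a_n$, vertices $b_0,\dots,b_n$ and $u$, and vertices $w_{j,\sigma}$ for $j\in[n]$ and $\sigma\in\{0,1\}$. For each $(j,\sigma)$, let $g_1,\dots,g_r$ be the tests labelled $(1,j,1-\sigma)$. We list those of $\Pi_1$ first, by decreasing time, and then those of $\Pi_2$, by increasing time. We add two paths:
\begin{align*}
\text{the \emph{side} $(j,\sigma)$:}\quad & (a_{j-1},\,w_{j,\sigma},\,p_{g_1},\dots,p_{g_r},\,a_j),\\
\text{the \emph{lane} $(j,\sigma)$:}\quad & (b_j,\,q_{g_r},\dots,q_{g_1},\,w_{j,1-\sigma},\,b_{j-1}).
\end{align*}
The two sides and the two lanes for $j$ form a \emph{switch}; see Figure~\ref{fig:switch}. The edge $(a_{j-1},w_{j,\sigma})$ has length $1$ if $\sigma\ne x^0_j$. The first edge of the lane has length $(N+1-r)L$ and its other edges have length $L$, so every lane has length $(N+2)L$. The \emph{cable} of $x\in\{0,1\}^n$ is the concatenation of the lanes $(n,x_n),\dots,(1,x_1)$. It has length $C$. Finally, we add the \emph{access path} $(s_R,u,a_0)$, the \emph{bypass} $(s_R,b_0,a_n)$, whose second edge has length $n+1$, and the edges $(u,t_B)$ and $(b_0,t_B)$.

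Register~$2$ is the mirror image. We repeat the construction with the tests labelled $(2,j,1-\sigma)$, exchange the roles of $\Pi_1$ and $\Pi_2$, replace $x^0$ by $x^1$, replace $s_R,t_B$ by $t_R,s_B$, and reverse all edges of sides, lanes, access path and bypass and the two remaining edges. Superscripts distinguish the registers, as in $a_j^1$ and $u^2$.

We join the registers by the \emph{plain edge} $(a_n^1,a_n^2)$ of length $H/2$ and by the \emph{sensor side}. The latter is a path from $a_n^1$ to $a_n^2$ through the sensors of $\Pi_1$ by decreasing time and then through the sensors of $\Pi_2$ by increasing time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,inner sep=2pt}]
\node[v,label=left:$a_{j-1}$] (a0) at (0,0) {};
\node[v,label=right:$a_j$] (a1) at (7,0) {};
\node[v,label=left:$b_{j-1}$] (b0) at (-2.4,0) {};
\node[v,label=right:$b_j$] (b1) at (9,0) {};
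\node[v,label=above:$w_{j,0}$] (w0) at (1.5,1) {};
\node[v,label=below:$w_{j,1}$] (w1) at (1.5,-1) {};
\foreach \i/\x in {1/3.5,2/5.5}{
  \node[v,label=above right:$p_{g_\i}$] (p\i) at (\x,1) {};
  \node[v,label=above right:$q_{g_\i}$] (q\i) at (\x,2.2) {};
  \node[v] (pp\i) at (\x,-1) {};
  \node[v] (qq\i) at (\x,-2.2) {};
  \draw[->] (p\i)--(q\i); \draw[->] (pp\i)--(qq\i);
  \draw[->,dashed] (\x,0.3)--(p\i); \draw[->,dashed] (q\i)--(\x,2.9);
  \draw[->,dashed] (\x,-0.3)--(pp\i); \draw[->,dashed] (qq\i)--(\x,-2.9);
}
\foreach \s/\t in {a0/w0,w0/p1,p1/p2,p2/a1}{\draw[->,red,very thick] (\s)--(\t);}
\foreach \s/\t in {b1/q2,q2/q1,q1/w1,w1/b0}{\draw[->,blue,very thick] (\s)--(\t);}
\foreach \s/\t in {a0/w1,w1/pp1,pp1/pp2,pp2/a1,b1/qq2,qq2/qq1,qq1/w0,w0/b0}{\draw[->] (\s)--(\t);}
\end{tikzpicture}
\caption{A switch of register~$1$ with two tests on each side. The side $(j,0)$ is red and the lane $(j,0)$ is blue. Dashed edges belong to the programs. The two lower tests, which say that bit $j$ is $0$, remain passable.}
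\label{fig:switch}
\end{figure}

\paragraph{Connecting the programs.}
For every edge $(g,h)$ of $\Pi_1$ we add a \emph{program edge} from the head of $g$ to the tail of $h$, of length $\theta(h)-\theta(g)+\price(g)$. For $g$ in the last layer of a track we add a program edge from the head of $g$ to $b_n^1$, of length $T-\theta(g)+\price(g)$. For $g$ in the first layer we add a \emph{toll edge} of length $Z+\theta(g)$ to the tail of $g$. It starts in $u^2$ if the track is evicting and in $s_B$ otherwise.

The program $\Pi_2$ is connected in the mirrored way, with the same formulas for the lengths. Thus its program edges lead from $b_n^2$ to the last layers and from each layer to the previous one. Its toll edges lead from the first layers to $u^1$ or $t_B$. Every program edge has length at least $2U-P\ge U$. We also add the \emph{exit edge} $(s_B,t_B)$ of length $S$.

\paragraph{Surcharges.}
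The vertices $u^1$ and $u^2$ have surcharge $\kappa$. A sensor has surcharge $8H$ if its track has direction $+$, and $H$ otherwise. All other non-terminal vertices have surcharge $\Omega$ and are called \emph{hard}.

This completes the construction, which takes polynomial time. Reversing all edges exchanges the roles of the two registers and of the two programs. We call this the \emph{mirror symmetry}.

\section{Paths Through the Switches}\label{sec:paths}

We first name the intended paths. Then we show that a stable pair uses no others.

A \emph{setting} is a red path that uses only sides (including the sensor side), bypasses, access paths, and the plain edge. In each register it either takes the bypass, in which case we say that it \emph{stores} $\emptyset$, or it takes the access path and the sides $(j,x_j)$ for some vector $x$, in which case it stores $x$. Storing $\emptyset$ has length $n+1$. The length for storing $x$ is the Hamming distance from $x$ to $x^0$ in register~$1$, and to $x^1$ in register~$2$. A red path that is not a setting contains a program edge, a toll edge, or a lane edge, and so has length at least $U$.

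Let $(x,y,d)$ be a type whose anchor belongs to register~$1$. A \emph{route} of this type starts in $s_B$, visits $u^2$ if the type is evicting, and takes a toll edge. It then follows a run of this type to $b_n^1$, follows the cable of $x$, and ends with $(b_0^1,t_B)$. Routes with an anchor in register~$2$ are the mirror images. The run uses guards on the lanes $(j,1-x_j)$ of the anchor's register, whereas the cable uses the lanes $(j,x_j)$. So a route is a path.

A route contains the vertices $b_0$ and $w_{j,1-x_j}$ of its anchor's register, and a pin on every side $(j,1-y_j)$ of the other register. It avoids the junctions, the sides $(j,x_j)$ of the former register, and the sides $(j,y_j)$ and the bypass of the latter. The times in its length telescope. This gives the following.

\begin{observation}\label{obs:routes}
A route of type $(x,y,d)$ has length $S+\price(x,y,d)$. It shares no hard vertex with a setting if and only if the setting stores $x$ in the register of $x$, and $y$ or $\emptyset$ in the other register. Its non-terminal vertices that are not hard are one sensor of direction $d$ and, if the type is evicting, the vertex $u$ of the register of $y$.
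\end{observation}

The next lemma is the main property of the switches. As in~\cite{FHW80,BCH26}, we trace one path forwards and the other backwards.

\begin{lemma}\label{lem:switch}
Let $R$ be a red path and $Q$ a blue path with no common hard vertex. If $Q$ contains $b_0^1$, then there is a vector $x$ such that $Q$ contains the cable of $x$ in register~$1$, and $R$ begins with the access path and the sides $(1,x_1),\dots,(n,x_n)$ of register~$1$. The mirrored statement holds for register~$2$.
\end{lemma}
\begin{proof}
We omit the superscripts. Since $b_0\in Q$ and $t_B$ is a sink, $R$ begins with $(s_R,u,a_0)$. Suppose that $a_{j-1}\in R$ and $b_{j-1}\in Q$ for some $j\in[n]$. The source $s_R$ is not on $Q$, so $Q$ enters $b_{j-1}$ from $w_{j,1-\sigma}$ for some $\sigma$. Then $R$ must go from $a_{j-1}$ to $w_{j,\sigma}$. Let $g_1,\dots,g_r$ be the tests on the side $(j,\sigma)$. As $b_{j-1}\in Q$, the path $R$ continues to $p_{g_1}$. As $a_{j-1}\in R$, the path $Q$ enters $w_{j,1-\sigma}$ from $q_{g_1}$.

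Now suppose that $p_{g_i}\in R$ and $q_{g_i}\in Q$. The out-neighbours of $p_{g_i}$ are $q_{g_i}$ and the next vertex of the side, so $R$ stays on the side. The in-neighbours of $q_{g_i}$ are $p_{g_i}$ and the previous vertex of the lane, so $Q$ arrives along the lane. Hence $R$ follows the side $(j,\sigma)$ up to $a_j$, and $Q$ follows the lane $(j,\sigma)$ from $b_j$. Put $x_j=\sigma$. The lemma follows by induction on $j$.
\end{proof}

Only one register is protected in this way when Blue takes a route. The next lemma shows that she gains nothing from the other one.

\begin{lemma}\label{lem:blue}
Let $R$ be a red path and $Q$ a blue path with no common hard vertex, and let $\len(Q)\le S$. Then $Q$ is the exit edge or a route. If $Q$ is a route with anchor $x$, then $R$ contains all sides $(j,x_j)$ of the register of $x$.
\end{lemma}
\begin{proof}
Assume that $Q$ is not the exit edge. It starts with $(s_B,b_0^2)$ or with a toll edge of $\Pi_1$, possibly preceded by $(s_B,u^2)$. It ends with $(b_0^1,t_B)$ or with a toll edge of $\Pi_2$, possibly followed by $(u^1,t_B)$. Two toll edges have length at least $2Z>S$. By the mirror symmetry, we may therefore assume that $Q$ ends with $(b_0^1,t_B)$. By Lemma~\ref{lem:switch}, this edge is preceded by the cable of some $x$, and $R$ contains the sides $(j,x_j)$ and hence all junctions of register~$1$. If $Q$ starts with $(s_B,b_0^2)$, then in the same way it continues with a cable, and $R$ contains all junctions of register~$2$.

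Let $M$ be the part of $Q$ between the initial cable or toll edge and the final cable. Then $\len(M)\le S-2C<L$, so $M$ contains no lane edge and no toll edge. It avoids the junctions of register~$1$ and the vertex $b_0^1$. It also avoids $u^1$, $u^2$, and $b_0^2$, as passing through these needs a lane edge, a toll edge, or a terminal. Hence $M$ consists of program edges, port edges, and side edges. If $M$ visits a guard, then it uses the port edge at this guard. So we may contract the port edges and speak of the nodes visited by $M$. A \emph{jump} is a maximal non-trivial subpath of $M$ consisting of side edges. Every jump starts and ends at a node.

Consider a jump from a node $g$ to a node $h$ of $\Pi_1$. We claim that
\begin{equation}\label{eq:jump}
\theta(g)\ge2\theta(h),\quad\text{and if $g\in\Pi_2$, then the jump contains a junction of register $2$.}
\end{equation}
Along the edges of any side, the nodes of $\Pi_1$ come first, by decreasing time. This proves the claim if the jump stays within one side. Otherwise it passes a junction, which must belong to register~$2$. The sides of that register lead from bit $n$ to bit $1$. So $h$ tests some bit $j$ of register~$2$ and lies in layer $2j$. The node $g$ is a sensor or tests a bit $j'>j$, so it lies in a layer at least $2j+1$. This proves~\eqref{eq:jump}.

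\smallskip\noindent\textit{Case 1: $Q$ starts with a cable.}
Then $M$ leads from $b_n^2$ to $b_n^1$ and must jump from $\Pi_2$ to $\Pi_1$. By~\eqref{eq:jump}, it contains a junction of register~$2$. This junction lies on $R$, a contradiction.

\smallskip\noindent\textit{Case 2: $Q$ starts with a toll edge.}
Let $g_0$ be the first node of $M$. The \emph{level} of a point of $M$ is $\theta(g_0)$ plus the length of $M$ up to this point, with the prices left out. The level never decreases. We show by induction along $M$ that every node $h$ of $\Pi_1$ that is not an inner node of a jump has level at least $\theta(h)$, and at least $2\theta(h)$ if it ends a jump.

This holds for $g_0$, and it is preserved along program edges. Suppose that $h$ ends a jump from $g$. If $g\in\Pi_1$, then $g$ has level at least $\theta(g)$ by induction. If $g\in\Pi_2$, then $M$ enters $g$ by a program edge from a node of larger time, and this edge alone contributes at least $\theta(g)$. In both cases~\eqref{eq:jump} completes the induction.

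Suppose that $M$ contains a jump, and let $h$ be the end of the last one. From $h$ on, $M$ follows program edges to $b_n^1$. So $h\in\Pi_1$, and the final level is at least $2\theta(h)+T-\theta(h)\ge T+U$. Each price is paid at most once. Thus $\len(Q)\ge Z+T+U-P+C>S$, a contradiction. Hence $M$ follows a run. The pins of all tests $(1,j,1-x_j)$ lie on $R$, so the run agrees with $x$, and $Q$ is a route with anchor $x$.
\end{proof}

We now pass to mixed strategies. A type is \emph{used} if Blue's support contains a route of this type.

\begin{lemma}\label{lem:support}
Every stable pair has the following properties.
\begin{enumerate}
\item Every path in Blue's support is the exit edge or a route.
\item Two used types with anchors in the same register have the same anchor. If their anchors are in different registers, then the pattern of each is the anchor of the other. In particular, at most four types are used.
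\item Every path in Red's support is a setting and costs less than $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exit edge costs $S$. So a path $Q$ in Blue's support costs less than $S+1$, and $\len(Q)\le S$. The probability that the red path meets $Q$ in a hard vertex is less than $(S+1)/\Omega=1/80$. Hence, for any two paths in Blue's support, some red path $R$ meets neither of them in a hard vertex. Lemma~\ref{lem:blue} gives the first statement.

For the second statement, apply Lemma~\ref{lem:blue} with the same $R$ to two routes. Then $R$ contains the sides of both anchors. It cannot contain both sides of a switch, so anchors in the same register are equal. A route with pattern $y$ contains a pin on each side $(j,1-y_j)$. So if the other anchor lies in the register of $y$, then it equals $y$. Since every vertex of $\Gamma$ has at most two neighbours, there are at most two pairs of anchor and pattern, each with two directions.

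For the third statement, take the setting that uses the plain edge and stores in each register the anchor of the used types, or $\emptyset$ if there is none. By the second statement and Observation~\ref{obs:routes}, it shares no hard vertex with any path in Blue's support. It costs at most $2(n+1)+H/2+\kappa\le U-1$. So every path in Red's support costs less than $U$, and is therefore a setting.
\end{proof}

\section{CLS-Completeness}\label{sec:hardness}

It remains to show that stable pairs occur only at the ends of the lines.

\begin{lemma}\label{lem:stable}
In every stable pair, the anchor of some used type is a sink of $\Gamma$ or a source other than $x^0$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:support} throughout. Let $\lambda$ be the probability that Blue takes a route, and let $\tau$ be the probability that Red takes the sensor side. Call a type $(x,y,d)$ \emph{clear} if every setting in Red's support stores $x$ in the register of $x$, and $y$ or $\emptyset$ in the other register.

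For an inviting type let $e=0$. For an evicting type let $e=1+\kappa\pi$, where $\pi$ is the probability that Red does not store $\emptyset$ in the register of the pattern. Thus $1\le e\le\kappa+1$ for evicting types. Define
\[
c(x,y,+)=-KW(x)+e-2H+8H\tau,\qquad
c(x,y,-)=KW(x)+e-\kappa-2-H(1-\tau).
\]
By Observation~\ref{obs:routes}, a route of type $\rho$ costs at least $S+c(\rho)$, with equality if $\rho$ is clear. Since the exit edge costs $S$, stability implies:
\begin{enumerate}
\item[(a)] If $\rho$ is used, then $c(\rho)<1$, and $c(\rho)<c(\rho')+1$ for every clear type $\rho'$.
\item[(b)] If $\lambda<1$, then $c(\rho')>-1$ for every clear type $\rho'$.
\end{enumerate}
From the definition of $c$, the monotonicity of $W$, and $K=\kappa+3$ we get:
\begin{enumerate}
\item[(c)] If $(x,y,d)$ is evicting and $(x,z,d)$ is inviting, then $c(x,y,d)\ge c(x,z,d)+1$.
\item[(d)] If $z$ follows $x$ in direction $d$, then $c(z,x,d)\le c(x,z,d)-2$.
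\end{enumerate}

\begin{claim}\label{cl:mass}
$\lambda\ge1/20$.
\end{claim}
Suppose not. Then the sensor side costs Red less than $8H/20\le H/2-1$, so $\tau=1$. Now every type of direction $+$ has $c\ge-H/2+6H\ge1$. Every type of direction $-$ whose anchor is not $x^0$ has $c\ge K-\kappa-2=1$. By~(a), no type other than $\rho_0=(x^0,x^1,-)$ is used.

If a setting does not store $x^0$ in register~$1$, then storing $x^0$ shortens it by at least $1$ and adds no surcharge. The same holds for replacing a vector other than $x^1$ in register~$2$ by $x^1$. By stability, $\rho_0$ is clear. But $c(\rho_0)\le-1$, which contradicts~(b). This proves the claim.

\medskip
Let $\rho=(x,y,d)$ be a used type of maximum probability. This probability is at least $1/80$, by Claim~\ref{cl:mass} and since at most four types are used. A setting that shares a hard vertex with the routes of type $\rho$ costs at least $\Omega/80>U$. Hence both $(x,y,+)$ and $(x,y,-)$ are clear.

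\begin{claim}\label{cl:direction}
All used types have direction $d$. If $d=-$, then $x\ne x^0$.
\end{claim}
First let $\lambda=1$. The sensor side then costs Red at least $H\ge H/2+1$, so $\tau=0$. Hence $c(x,y,+)\le\kappa+1-2H$, while every type of direction $-$ has $c\ge-\kappa-2-H$. As $H\ge2\kappa+4$, property~(a) shows that all used types have direction $+$.

Now let $\lambda<1$. By~(b),
\[
-1<c(x,y,-)\le KW(x)-1-H(1-\tau).
\]
So $W(x)>0$, that is, $x\ne x^0$. Moreover, $H(1-\tau)<KW^*=H/2$, so $\tau>1/2$. Every type of direction $+$ then has $c>-H/2-2H+4H\ge1$. By~(a), all used types have direction $-$. This proves the claim.

\begin{claim}\label{cl:end}
No vertex follows $x$ in direction $d$.
\end{claim}
Suppose that $z$ does. Let $\beta$ be the register to which the neighbours of $x$ belong.

\smallskip\noindent\textit{Case 1: $\rho$ is evicting.}
Then $x$ follows $y$ in direction $d$. The only possible used type with an anchor in register $\beta$ is $(y,x,d)$. By~(d) it has $c(y,x,d)\ge c(\rho)+2$, so by~(a) it is not used. Hence Blue never visits $b_0^\beta$, and storing $\emptyset$ in register $\beta$ costs Red exactly $n+1$. Storing a vector there costs her at least $\kappa/80=n+2$ at the vertex $u^\beta$. So every setting in her support stores $\emptyset$ in register $\beta$, and $(x,z,d)$ is clear. By~(c), this contradicts~(a) for $\rho$.

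\smallskip\noindent\textit{Case 2: $\rho$ is inviting.}
Then $y=z$. By~(c) and~(a), no evicting type with anchor $x$ is used. So no types other than $(x,z,d)$ and $(z,x,d)$ are used. Their routes avoid $u^\beta$ and the sides $(j,z_j)$ of register $\beta$. Storing $z$ in register $\beta$ therefore costs Red at most $n$, whereas storing $\emptyset$ costs at least $n+1$. So every setting in her support stores $x$ and $z$, and $(z,x,d)$ is clear. By~(d), this contradicts~(a) for $\rho$, and the claim is proved.

\medskip
The vertex $x$ has the neighbour $y$. By Claims~\ref{cl:direction} and~\ref{cl:end}, it is a sink if $d=+$, and a source other than $x^0$ if $d=-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with hardness. Given an instance of \eopl, apply Lemma~\ref{lem:lines}, build the surcharge game of Section~\ref{sec:network}, and apply Lemma~\ref{lem:surcharge}. The result is an instance with two players, $s_1=t_2$, and $s_2=t_1$. Any solution gives a stable pair. By Lemmas~\ref{lem:stable} and~\ref{lem:lines}, one of the at most two anchors in Blue's support yields a solution of the original instance, and we can test both. Theorem~\ref{thm:eopl} now gives CLS-hardness for $k=2$. For $k>2$, add $k-2$ players, each on an isolated edge of her own, and put $\ell_e(j)=\ell_e(2)$ for $j>2$.

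Membership is due to Daskalakis and Papadimitriou~\cite{DP11}; we include the argument for our encoding. Let $m=|E(G)|$ and let $\ell^*$ be the largest latency. Let $X$ be the set of tuples $f=(f_1,\dots,f_k)$, where $f_i$ is a unit flow from $s_i$ to $t_i$ with values in $[0,1]$. Define
\[
\Phi(f)=\sum_{e\in E(G)}\mathbb E\Big[\sum_{j=1}^{N_e}\ell_e(j)\Big],
\]
where $N_e$ is a sum of independent Bernoulli variables with means $f_1(e),\dots,f_k(e)$. This is a polynomial of degree at most $k$. Its derivative with respect to $f_i(e)$ is the expected latency of $e$ for player $i$, and this is at least $1$.

Apply Theorem~\ref{thm:kkt} with $\delta=\varepsilon/(3k\ell^*m)$. With respect to these expected latencies, each resulting flow $f_i$ costs at most $\delta m$ more than a cheapest $(s_i,t_i)$-path. Decompose $f_i$ into paths, of total weight one, and cycles. The flow on the cycles, summed over all edges, is at most $\delta m$. Discarding the cycles of all players changes the cost of any path by at most $k\ell^*\delta m$. So the remaining distributions on paths let no player gain more than $\delta m+2k\ell^*\delta m\le\varepsilon$.
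\end{proof}

For $k=2$, the function in this proof is
\[
\Phi(f_1,f_2)=\sum_e \ell_e(1)\big(f_1(e)+f_2(e)\big)+\big(\ell_e(2)-\ell_e(1)\big)f_1(e)f_2(e).
\]
It is affine in each of the two flows. We thus also obtain a lower bound for bilinear programming.

\begin{corollary}
The problem of Theorem~\ref{thm:kkt} is CLS-complete even if $X$ is the product of two unit flow polytopes and $\Phi$ is affine in each of the two flows.
\end{corollary}

\end{document}
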